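# A one-page proof of the exponential limit law for external branches of Λ-coalescents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuan proved that an external branch length $T$ of a Λ-coalescent on $n$ leaves satisfies $\mu_nT\Rightarrow\mathrm{Exp}(1)$ whenever $g_n/(n\mu_n)\to0$. Here $g_n$ is the total merger rate and $\mu_n=\int_{[1/n,1]}x^{-1}\Lambda(dx)$. We give a one-page proof that uses only symmetry, the binomial distribution and the forward equation of a finite Markov chain. It shows that, for every Λ and $n$, the Kolmogorov distance from $\mu_nT$ to $\mathrm{Exp}(1)$ is at most $3g_n/(n\mu_n)$. The same method gives short proofs of Yuan's companion results on asymptotic independence, moments and tree lengths.

## 1. Introduction

Let Λ be a nonzero finite measure on $[0,1]$, and let $n\ge2$. The Λ-coalescent [7, 8] on $\{1,\dots,n\}$ is the partition-valued Markov chain $(\Pi_t)_{t\ge0}$ that starts from singletons and evolves as follows. When there are $b$ blocks, each set of $k\ge2$ blocks merges at rate
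$$\lambda_{b,k}=\int_{[0,1]}x^{k-2}(1-x)^{b-k}\,\Lambda(dx),\qquad\text{with }0^0=1.$$
The $i$th external branch has length $T_i=\inf\{t:\{i\}\notin\Pi_t\}$. We suppress the dependence of $\Pi_t$ and $T_i$ on $n$. By symmetry, the length of a randomly chosen external branch has the law of $T=T_1$. Put
$$g_b=\sum_{k=2}^b\binom bk\lambda_{b,k},\qquad h_b=\sum_{k=2}^b\binom{b-1}{k-1}\lambda_{b,k},\qquad \mu_n=\int_{[1/n,1]}\frac{\Lambda(dx)}x .$$
With $b$ blocks present, $g_b$ is the total merger rate, and $h_b$ is the rate at which a given block takes part in a merger.

The main theorem of [10] is the following.

**Yuan's theorem** [10, Theorem 1.1]. *If*
$$\frac{g_n}{n\mu_n}\longrightarrow0,\tag{Y}$$
*then $\mu_nT$ converges in distribution to $\mathrm{Exp}(1)$.*

Yuan also proved convergence of moments under (Y). Under the additional no-dust condition
$$\int x^{-1}\Lambda(dx)=\infty,\tag{D}$$
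he proved asymptotic independence of the $T_i$ and laws of large numbers for tree lengths [10, Theorem 1.2 and Corollaries 1.3–1.5].

### Previous proofs

The exponential limit was first known in special cases. Freund and Möhle [4] treated the Bolthausen–Sznitman coalescent, and Dhersin and Möhle [1] obtained the joint limit for it. Coalescents with dust were treated by Gnedin, Iksanov and Möhle [5] and by Möhle [6]. I know of two general approaches.

- **Yuan [10]** splits Λ at $1/n$ and builds a two-type coalescent by his measure division construction. The proof then uses a further coupling to control the block count, an integral representation of $\mu_n$, renewal theory and a large deviation bound.

- **Diehl and Kersting [3]** have the most general limit theorems. Under (D) they prove asymptotic independence of the $T_i$. They also show that $T$ has a nontrivial scaling limit exactly when the rate of decrease $nh_n-g_n$ is regularly varying. Index 1 gives the exponential law, which covers Yuan's theorem under (D). Their proof expresses the tail of $T$ through the embedded jump chain and applies laws of large numbers for that chain, proved by martingale estimates in [2].

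### What is new

Our contribution is a short, self-contained proof. It establishes the following inequalities, which to my knowledge are also new.

**Theorem 1.** *For every nonzero finite Λ, every $n\ge2$ and every $t\ge0$,*
$$0\le \mathbb P(h_nT>t)-e^{-t}\le\frac{g_n}{nh_n}.\tag{1}$$
*If $\mu_n>0$, then also*
$$\bigl|\mathbb P(\mu_nT>t)-e^{-t}\bigr|\le\frac{3g_n}{n\mu_n}.\tag{2}$$

Yuan's theorem is immediate from (2), with or without dust.

Both earlier approaches must estimate how fast the number of blocks decreases. We need no such estimate. When there are $b$ blocks, the merger rate of a singleton has fallen by $h_n-h_b$, which is at most $g_n/b$. But leaf 1 is then a singleton with conditional probability at most $b/n$. The product of these bounds is $g_n/n$, whatever $b$ is.

Section 2 is the complete proof and uses no result from the coalescent literature. Sections 3 and 4 prove the other limit theorems of [10]. Section 5 shows that the order of the bound (1) is attained. We do not address the non-exponential limits of [3].

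## 2. Proof of Theorem 1

**Step 1: the rates.** Put $a_j=\int(1-x)^{j-1}\Lambda(dx)$ for $j\ge1$. Number the blocks $1,\dots,b$. For $1\le i\le j<b$, the mergers whose two lowest-numbered participants are $i$ and $j+1$ have total rate
$$\sum_{l=0}^{b-j-1}\binom{b-j-1}{l}\lambda_{b,l+2}=a_j,$$
by the binomial theorem. Summing over the pairs $(i,j)$ with $i=1$, and then over all pairs, gives
$$h_b=\sum_{j=1}^{b-1}a_j,\qquad g_b=\sum_{j=1}^{b-1}j\,a_j.\tag{3}$$
Hence, for $1\le b\le n$,
$$0\le b\,(h_n-h_b)=\sum_{j=b}^{n-1}b\,a_j\le g_n.\tag{4}$$

**Step 2: a differential inequality.** Let $N_t$ be the number of blocks of $\Pi_t$, and let $S_t\le N_t$ be the number of singletons. Put $u(t)=\mathbb P(T>t)=\mathbb P(\{1\}\in\Pi_t)$. By symmetry of the labels,
$$\mathbb P(T>t,\ N_t=b)=\frac1n\,\mathbb E[S_t;\,N_t=b]\le\frac bn\,\mathbb P(N_t=b).$$
The singleton $\{1\}$ disappears at rate $h_{N_t}$ and never reappears. The forward equation therefore gives $u'(t)=-\mathbb E[h_{N_t};\,T>t]$. By (4),
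$$0\le u'(t)+h_nu(t)=\mathbb E[h_n-h_{N_t};\,T>t]\le\mathbb E\Bigl[\frac{N_t}{n}\,(h_n-h_{N_t})\Bigr]\le\frac{g_n}n.\tag{5}$$
Multiply by $e^{h_nt}$ and integrate, using $u(0)=1$. This gives
$$0\le u(t)-e^{-h_nt}\le\frac{g_n}{nh_n}\bigl(1-e^{-h_nt}\bigr),$$
which proves (1).

**Step 3: replacing $h_n$ by $\mu_n$.** We claim that
$$-2g_n\le n(h_n-\mu_n)\le3g_n.\tag{6}$$
All terms are linear in Λ. For $\Lambda=\delta_0$ we have $\mu_n=0$ and $nh_n=2g_n$, so we may assume $\Lambda(\{0\})=0$.

Let $B$ be the number of successes in $n$ independent trials with success probability $x$. By their definitions, $g_n$, $nh_n$ and $n\mu_n$ are the integrals against $x^{-2}\Lambda(dx)$ of
$$\mathbb P(B\ge2),\qquad \mathbb E[B;\,B\ge2],\qquad nx\,\mathbf 1_{\{nx\ge1\}},$$
respectively. It suffices to check (6) for these integrands.

- Suppose $nx<1$. Given that the second success occurs at trial $j$, the mean of $B$ is $2+(n-j)x\le3$. Hence $0\le\mathbb E[B;\,B\ge2]\le3\,\mathbb P(B\ge2)$.

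- Suppose $nx\ge1$. Then $1-x\le(n-1)x$, so $\mathbb P(B=1)\le2\,\mathbb P(B=2)$. Hence $0\le nx-\mathbb E[B;\,B\ge2]=\mathbb P(B=1)\le2\,\mathbb P(B\ge2)$.

This proves (6). Since $0\le u\le1$, inequalities (5) and (6) give $|u'+\mu_nu|\le3g_n/n$. Multiplying by $e^{\mu_nt}$ and integrating proves (2). ∎

## 3. Several branches

**Theorem 2.** *For every nonzero finite Λ, every $n\ge2$, every $1\le k\le n$ and all $t_1,\dots,t_k\ge0$,*
$$0\le\mathbb P(h_nT_i>t_i\text{ for all }i\le k)-e^{-(t_1+\dots+t_k)}\le\varepsilon,$$
*where*
$$\varepsilon=\frac{g_n}{nh_n}+\frac{(k-1)\,\Lambda([0,1])}{2h_n}.$$

*Proof.* Let $r_m(b)$ be the total rate of mergers involving at least one of $m$ given blocks out of $b$. By Step 1, the mergers involving both of two given blocks have total rate $a_1=\Lambda([0,1])$. Bonferroni's inequalities give
$$mh_b-\binom m2a_1\le r_m(b)\le mh_b.\tag{7}$$

Put $s_i=t_i/h_n$. For $0\le s\le\max_is_i$, define
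$$A_s=\{T_i>s\wedge s_i\text{ for all }i\le k\},\qquad v(s)=\mathbb P(A_s),\qquad w(s)=\exp\Bigl(h_n\sum_{i\le k}(s\wedge s_i)\Bigr).$$
The functions $v$ and $w$ are continuous, and $v(0)=w(0)=1$.

Between consecutive points of $\{0,s_1,\dots,s_k\}$, the set $I=\{i:s_i>s\}$ is constant, of some size $m\ge1$. On such an interval $w'=mh_nw$. Moreover, $A_s$ ceases to hold exactly when one of the singletons $\{i\}$, $i\in I$, merges. The Markov property at the left endpoint and the forward equation give $v'(s)=-\mathbb E[r_m(N_s);A_s]$.

For $i\in I$ we have $A_s\subset\{T_i>s\}$. So (5) and symmetry give $\mathbb E[h_n-h_{N_s};A_s]\le g_n/n$. Together with (7), this yields
$$0\le v'+mh_nv\le m\,\frac{g_n}n+\binom m2a_1\le mh_n\varepsilon .$$
Thus $0\le(vw)'\le\varepsilon w'$. Integrating gives $0\le v-1/w\le\varepsilon$. Now take $s=\max_is_i$. ∎

Under (Y), inequality (6) gives $h_n\sim\mu_n$. It also follows from (Y) that $\Lambda(\{0\})=0$, because $g_n\ge\binom n2\Lambda(\{0\})$ and $\mu_n=o(n)$ by dominated convergence. If (D) holds as well, then $\mu_n\to\infty$, so $\varepsilon\to0$ for each fixed $k$. Convergence in law in $\mathbb R^{\mathbb N}$ is equivalent to convergence of the finite-dimensional marginals, so we obtain the following.

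**Corollary 3** [10, Theorem 1.2]. *Under (Y) and (D), the sequence $\mu_n(T_1,\dots,T_n,0,0,\dots)$ converges in distribution to a sequence of independent $\mathrm{Exp}(1)$ variables.*

## 4. Moments and tree lengths

The total external length and the total length are
$$L_n^{\rm ext}=\sum_{i=1}^nT_i,\qquad L_n=\int_0^\infty N_t\,\mathbf 1_{\{N_t\ge2\}}\,dt .$$

**Corollary 4** (cf. [10, Corollaries 1.3–1.5]). *Assume (Y).*

*(i) For every $r\ge0$, $\ \mathbb E[(\mu_nT)^r]\to\Gamma(r+1)$.*

*If (D) also holds, then:*

*(ii) For all $r_1,\dots,r_k\ge0$, $\ \mathbb E\bigl[\prod_{i\le k}(\mu_nT_i)^{r_i}\bigr]\to\prod_{i\le k}\Gamma(r_i+1)$.*

*(iii) $\mu_nL_n^{\rm ext}/n\to1$ in $L^2$.*

*(iv) $\mu_nL_n/n\to1$ in $L^1$, and hence in probability.*

*Proof.* The sequence $(a_j)$ is nonincreasing, so $g_n\ge\binom n2a_n$ by (3). Hence (Y) and (6) give
$$h_n\sim\mu_n,\qquad g_n=o(nh_n),\qquad na_n=o(h_n).\tag{8}$$

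*Parts (i) and (ii).* Fix $\eta>0$. By (8), $h_{b+1}/h_b=1+a_b/h_b=1+o(1/b)$. So the positive sequence $(b^{-\eta}h_b)_{b\ge2}$ is eventually decreasing. Therefore there is a constant $c=c(\Lambda,\eta)>0$ such that
$$h_b\ge c\,(b/n)^\eta\,h_n\qquad\text{for all }2\le b\le n.$$
Recall that $S_t\le N_t$, and note that $S_t=0$ when $N_t=1$. Symmetry and Jensen's inequality give
$$-u'(t)=\mathbb E\bigl[h_{N_t}S_t/n\bigr]\ge c\,h_n\,\mathbb E\bigl[(S_t/n)^{1+\eta}\bigr]\ge c\,h_n\,u(t)^{1+\eta}.$$
Since $u>0$ by (1), this says $(u^{-\eta})'\ge c\eta h_n$. Thus, uniformly in $n$,
$$\mathbb P(h_nT>t)\le(1+c\eta t)^{-1/\eta}.$$
As η is arbitrary, every moment of $\mu_nT$ is bounded in $n$. By Hölder's inequality the same holds for the products in (ii). All these variables are therefore uniformly integrable, and (i) and (ii) follow from Theorem 1 and Corollary 3.

*Part (iii).* By (i) and (ii), we have $\mathbb E[\mu_nL_n^{\rm ext}/n]=\mathbb E[\mu_nT]\to1$ and
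$$\mathbb E\bigl[(\mu_nL_n^{\rm ext}/n)^2\bigr]=\frac1n\,\mathbb E[(\mu_nT)^2]+\frac{n-1}n\,\mathbb E[\mu_n^2T_1T_2]\to1 .$$

*Part (iv).* Since $L_n\ge L_n^{\rm ext}$, by (iii) it suffices to prove $\mathbb EL_n\le(1+o(1))\,n/h_n$. We adapt the comparison that Schweinsberg [9] used to bound the mean absorption time. For $b\ge2$, put
$$d_b=\frac1b\sum_{k=2}^b(k-1)\binom bk\lambda_{b,k}=h_b-\frac{g_b}b=\sum_{j=1}^{b-1}\Bigl(1-\frac jb\Bigr)a_j .$$
This sequence is positive and nondecreasing. So the sums $F_n=\sum_{b=2}^n1/d_b$ satisfy $F_{n-k+1}\le F_n-(k-1)/d_n$ for $2\le k\le n$.

We show by induction that $\mathbb EL_n\le F_n$, starting from $L_1=F_1=0$. Conditioning on the first merger gives
$$g_n\,\mathbb EL_n=n+\sum_{k=2}^n\binom nk\lambda_{n,k}\,\mathbb EL_{n-k+1}\le n+\sum_{k=2}^n\binom nk\lambda_{n,k}\Bigl(F_n-\frac{k-1}{d_n}\Bigr)=g_nF_n .$$

Finally, (8) gives
$$\frac{b+1}{h_{b+1}}-\frac b{h_b}=\frac{1-ba_b/h_b}{h_{b+1}}\sim\frac1{d_{b+1}}.$$
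The series $\sum_b1/d_b$ diverges, because $d_b\le ba_1$. Summing the last display therefore yields $F_n\sim n/h_n$. ∎

## 5. Sharpness

Let Λ be Lebesgue measure, which gives the Bolthausen–Sznitman coalescent. Then $a_j=1/j$, $g_n=n-1$ and $h_n\sim\log n$. The upper bound in (1) is asymptotic to $1/\log n$.

For this example only, we use a known fact about the Bolthausen–Sznitman coalescent on $\mathbb N$ (see [7]). At time $s>0$, the block containing 1 has a frequency $P$ with law $\mathrm{Beta}(y,1-y)$, where $y=1-e^{-s}$. Given $P$, the other integers belong to this block independently with probability $P$. Hence
$$\mathbb P(T>s)=\mathbb E[(1-P)^{n-1}]=\prod_{j=1}^{n-1}\Bigl(1-\frac yj\Bigr).$$
Take $s=t/h_n$ with $t>0$ fixed. The logarithm of the product is
$$-yh_n+O(y^2)=-t+\frac{t^2}{2h_n}+O(h_n^{-2}).$$
Therefore
$$\mathbb P(h_nT>t)-e^{-t}\sim\frac{t^2e^{-t}}{2\log n}.$$
So for this coalescent the bound (1) is exact up to a constant factor.
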